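\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Np}{\mathbb N^{(p)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\bx}{\bar x}
\newcommand{\bb}{\overline\beta}
\newcommand{\bg}{\overline\gamma''}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Products of beta and gamma elements]{A short proof of the non-triviality of products of beta and gamma elements for the first Smith--Toda spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove, at every odd prime, the theorem of K.~Shimomura and M.~Shimomura on products of beta and gamma elements in the Adams--Novikov $E_2$-term of $V(1)$, along with their description of $H^1M^1_2$. Once $v_2$ is set equal to $1$, a torsion point of the formal group yields a single cocycle that replaces their inductive study of the right unit. The Bockstein differentials then come from the Leibniz rule, the binomial theorem and Kudo's transgression.
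\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $p$, and consider the Hopf algebroid
\[
(BP_*,BP_*(BP))=(\Z_{(p)}[v_1,v_2,\dots],\,BP_*[t_1,t_2,\dots])
\]
with Hazewinkel's generators. We write $H^sM=\Ext^s_{BP_*(BP)}(BP_*,M)$ and $I_n=(p,v_1,\dots,v_{n-1})$. The Adams--Novikov $E_2$-term of the first Smith--Toda spectrum is $E_2^*(V(1))=H^*BP_*/I_2$. Multiplication by $p$ on $BP_*$, by $v_1$ on $BP_*/I_1$ and by $v_2^j$ on $BP_*/I_2$ gives connecting homomorphisms $\delta_0$, $\delta_1$ and $\bar\delta_j$, and thereby the Greek letter elements
\[
\bb_i=\delta_0\delta_1(v_2^i)\in H^2BP_*,\qquad
\bg_{sp^r/j}=\bar\delta_j(v_3^{sp^r})\in E_2^1(V(1))\quad(1\le j\le p^r).
\]
We omit $j$ when it is $1$.

Let $\N=\{0,1,2,\dots\}$ and $\Np=\N\setminus p\N$. Inside $\Np$, put
\begin{align*}
\Z_0^+&=\{s: p\nmid s+1\},& \N_1&=\{s: p^2\nmid s+p+1\text{ or }p^3\mid s+p+1\},\\
\Z_1^+&=\{s: p^2\mid s+1\},& \N_2&=\{s: p\nmid s+2\text{ or }p^3\mid(s+2)(s+2+p)\},
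\end{align*}
and inside $\Np\times\N$, put
\begin{align*}
U_1&=(\Np\times2\N)\cup(\Z_0^+\times\N),\\
U_1'&=(\Np\times\{0\})\cup(\N_1\times2\N_{>0})\cup((\Z_0^+\cap\N_2)\times\N)\cup(\Z_0^+\times\{1\}),\\
U_2&=(\N_1\times2\N)\cup\big(((\Z_0^+\cap\N_2)\cup\Z_1^+)\times\N\big)\cup(\Np\times\{1\}),\\
U_2'&=(\N_1\times\{0\})\cup\big(\Np\times(\{1\}\cup2\N_{>0})\big)\cup((\Z_0^+\cup\Z_1^+)\times\N).
\end{align*}
We give a simpler proof of the main theorem of \cite{SS}:

\begin{theorem}[K.~Shimomura and M.~Shimomura]\label{main}
Let $(s,r)\in\Np\times\N$ and $1\le j\le p^r$. In $E_2^3(V(1))$,
\begin{align*}
\bg_{sp^r/j}\bb_1\ne0&\quad\text{if $p\ge5$ and $(s,r)\in U_1$, or $p=3$ and $(s,r)\in U_1'$;}\\
\bg_{sp^r/j}\bb_2\ne0&\quad\text{if $p\ge5$ and $(s,r)\in U_2$, or $p=3$ and $(s,r)\in U_2'$.}
\end{align*}
\end{theorem}

No Adams--Novikov differential reaches $E_2^3$, so these products remain non-zero in $\pi_*(V(1))$ whenever the gamma element is a permanent cycle.

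The theorem rests on the $v_2$-Bockstein differentials that determine the chromatic group $H^1M^1_2$. This group was computed for $p\ge5$ in \cite{sV1}, using \cite{seR}, and for all odd $p$ in \cite{SS}. We keep that outline and simplify the construction of the differentials, which occupies most of \cite{SS}. There the right unit is expanded on every $v_n$ modulo $(p,v_1^2)$ by means of Witt polynomials, and four infinite families of auxiliary cochains $T_n$, $w_n$, $\sigma_n$, $W_n$ are introduced. Three observations remove all of this.
\begin{enumerate}
\item If we set $v_2=1$ and complete with respect to degree, there are no exponents of $v_2$ to follow, and fractional powers of $v_3$ make sense.
\item Up to a constant, $v_3^{1/(1-p)}$ is a point of order $p$ on a Frobenius twist of the formal group. This forces its coboundary to be the $p$-th power of a cocycle $w$ (Lemma \ref{w}). This one cocycle replaces the Witt expansions, the families $T_n$ and $w_n$, and the calculation with $t_4$.
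\item The cochain of Kudo's transgression \cite{Kudo}, applied in \cite{SS} to $v_3$, can be applied to each of the elements $x_r$ of \cite{MRW}. This replaces $\sigma_n$ and $W_n$.
\end{enumerate}

The cochains $z$ and $\om_1$, the refined elements $x_r$ of Lemma \ref{xr}, and the shape of the cochains in rows V and VI below are taken from \cite[\S\S4--5]{SS}, which builds on \cite{seR} and \cite{MRW}. We prove what we need about them. The cocycle $w$ is a limiting form of Shimomura's $w_n$, and was suggested by the description of the canonical bundle of Lubin--Tate space in \cite{HG}. At height two, Peterson and VanKoughnett \cite{PV} recently redid the analogous computation using Frobenius and the Devinatz--Hopkins formulas. Our complex is an algebraic form of the cochains of the Morava stabilizer group on a Laurent series field, whose perfectoid extensions are studied in \cite{B+}. We use no result from \cite{HG,PV,B+}.

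Section two lists the differentials (Lemma \ref{key}) and states the structure of $H^1M^1_2$. Section three deduces the theorems from the list. Sections four and five prepare the cochains, and section six verifies the list.

\section{The structure of $H^1M^1_2$}

Put $M^0_n=v_n^{-1}BP_*/I_n$ and $M^1_2=v_3^{-1}BP_*/(p,v_1,v_2^\infty)$. We divide internal degrees by $2p-2$ and abbreviate
\[
x=v_3,\quad t=t_1,\quad e=p^2+p+1,\quad \Phi(u,v)=\big((u+v)^p-u^p-v^p\big)/p.
\]
Thus $|t|=1$, $|t_2|=|v_2|=p+1$ and $|t_3|=|x|=e$. Modulo $I_2$ the cobar complex has the cocycles
\[
G_0=t\ox t_2+\hf t^2\ox t^p,\quad K_0=t_2\ox t^p+\hf t\ox t^{2p},\quad b_0=\Phi(t\ox1,1\ox t),
\]
of degrees $p+2$, $2p+1$ and $p$. Let $G_i,K_i,b_i$ be their $p^i$-th powers, let $g_i,k_i,b_i$ be the classes of these, and let $h_i$ be the class of $t^{p^i}$. We use the following known facts.
\begin{itemize}
\item[(A)] Over $\F_p[x^{\pm1}]$, the module $H^1M^0_3$ is free on $h_0,h_1,h_2$ and a class $\ze_3$ of degree $0$, and $H^2M^0_3$ is free on $g_i,k_i,b_i,h_i\ze_3$ for $i=0,1,2$ \cite[6.3.12, 6.3.14]{Rav}.
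\item[(B)] Over $\F_p[v_2^{\pm1}]$, the module $H^2M^0_2$ is free on $h_0\ze_2,h_1\ze_2,g_0,g_1$ if $p\ge5$, and on $h_0\ze_2,h_1\ze_2,b_0,b_1$ and one more class if $p=3$ (\cite[\S6.3]{Rav}, \cite{GSS}). Up to a unit, $\ze_2$ is the class of the cocycle $z$ in \eqref{z} \cite[Prop.~3.18]{MRW}.
\item[(C)] Modulo $I_3$, $\bb_1$ and $\bb_2$ reduce to $-b_0$ and $2k_0$ \cite[Lemma 4.4]{OS}.
\end{itemize}

Let $\Omega^*$ be the unreduced cobar complex of $E(3)_*/I_2=\F_p[v_2,x^{\pm1}]$ over $E(3)_*(E(3))$, with differential $d$. Filter $\Omega^*/(v_2-1)$ by the images $F_k$ of the elements of degree at most $k$, and let $C^*$ be its completion. We write $O(k)$ for any element of $F_k$. The \emph{degree} $|y|$ of $y\ne0$ is the least $k$ with $y\in F_k$, and its \emph{leading term} is its image in $F_k/F_{k-1}$.

Since $v_2$ is not a zero divisor, $\gr C^*=\Omega^*/v_2$. This is the cobar complex of the Hopf algebra
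\begin{equation}\label{Sigma}
\F_p[x^{\pm1}][t_1,t_2,\dots]/(xt_i^{p^3}-x^{p^i}t_i),
\end{equation}
and its cohomology is $H^*M^0_3$ \cite[\S6.1]{Rav}. It has no non-zero $1$-coboundaries, so we identify its $1$-cocycles with $H^1M^0_3$.

Put $\mu=1/(1-p)=1+p+p^2+\cdots$, and
\[
\pi_0=1,\quad\pi_r=p^{r-1}\ (r\ge1),\qquad
A_0=t^{p^2},\quad A_r=\begin{cases}t&r\text{ odd},\\ t^p&r\ge2\text{ even}.\end{cases}
\]
Each entry $\rho$ in the right half of the following table pairs the \emph{source} of its row with the \emph{target} $x^n\rho\in H^2M^0_3$.
\[
{\small\setlength{\arraycolsep}{2.5pt}\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c||c|c|c|c|c|}
\hline
&\text{source}&n&r=0&1&2&3,5,\dots&4,6,\dots\\ \hline
\text{I}&x^{sp^r}\ze_3&sp^r-\pi_r&h_2\ze_3&h_0\ze_3&h_1\ze_3&h_0\ze_3&h_1\ze_3\\
\text{II}&x^{sp^{r+1}-\pi_r}A_r&sp^{r+1}-p\pi_r&b_2&b_0&b_1&b_0&b_1\\
\text{III}&x^{sp^r+1}t^p&sp^r-\pi_r&k_1&g_0&g_1&g_0&k_0\\
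\text{IV}&x^{sp^r+\mu}t^p&sp^r-\pi_r+p\mu&&&g_1&b_1&g_1\\
\text{V}&x^{sp^r}A_{r+1}&sp^r-2\pi_r&x^{1-p}g_2&g_0&g_1&b_1&\kappa\\
\text{VI}&x^{sp^r}A_r&sp^r-\pi_r-\pi_{r-1}&&x^{2-2p}k_2&k_0&b_1&\kappa\\ \hline
\end{array}}
\]
Here $\kappa=k_0$ if $p\ge5$. If $p=3$, then $\kappa=b_0+\nu h_1\ze_3$ for some $\nu\in\F_3$ that may depend on the source. In row II, $s$ is any integer. In row IV, $s$ is any unit of $\Z_{(p)}$ with $sp^r+\mu\in\Z$. In the other rows $s$ is any integer prime to $p$, except that we exclude $s\equiv-1\bmod p$ in row V and in row III with $r=0$, and $s\equiv1\bmod p$ in row III with $r=1$.

\begin{lemma}\label{key}
\textup{(1)} The elements $t$, $t^p$, $xt^p$, $\ze_3$ and $x^{sp^r-\pi_r}A_r$ $(p\nmid s,\ r\ge0)$ are leading terms of cocycles in $C^1$.

\textup{(2)} Each source $\sigma$ is the leading term of a cochain $y_\sigma\in C^1$ such that the leading term of $dy_\sigma$ represents a non-zero multiple $\tau_\sigma$ of the target.
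\end{lemma}

\begin{theorem}[\cite{sV1,SS}]\label{H1}
The $\F_p[v_2]$-module $H^1M^1_2$ is the direct sum of four copies of $\F_p[v_2^{\pm1}]/\F_p[v_2]$, belonging to $h_0,h_1,xh_1,\ze_3$, and of one copy of $\F_p[v_2]/(v_2^j)$ for each source $\sigma$. Here $j=(|\sigma|-|\tau_\sigma|)/(p+1)$, and the generator has the form $\sigma/v_2^j+\cdots$.
\end{theorem}

\section{Proofs of Theorems \ref{H1} and \ref{main}}

We take Lemma \ref{key} for granted in this section. We also use the identities \eqref{z}--\eqref{rel}, whose proofs do not depend on it.

\begin{proposition}\label{span}
\textup{(1)} The sources and the elements of Lemma \ref{key}(1) form an $\F_p$-basis of $H^1M^0_3$, and the targets are linearly independent.

\textup{(2)} If $y\in C^1$ and $dy\in F_N$, then the class of $dy$ in $H^2(F_N/F_{N-1})$ is a linear combination of targets.
\end{proposition}

\begin{proof}
(1) Every $x^m\ze_3$ and every $x^mt^{p^2}$ occurs once. Let $m=sp^r$ with $p\nmid s$. If $p\nmid s+1$, then $x^mA_{r+1}$ lies in row V. Otherwise $m=s'p^{r+1}-\pi_{r+1}$, and $x^mA_{r+1}$ lies in row II or in Lemma \ref{key}(1), according as $p$ divides $s'$ or not. The other one of $x^mt$, $x^mt^p$ lies in row VI if $r\ge1$. If $r=0$ it is $x^mt^p$, which for $m\ne1$ lies in row IV if $m\equiv\mu\bmod p^2$, and in row III if not.

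Within a row, $\rho$ and $n$ determine $(s,r)$. Row I uses only the $h_i\ze_3$, so we may disregard the summand $\nu h_1\ze_3$ of $\kappa$. Each of $b_2,k_1,g_2,k_2$ occurs in only one entry. For the remaining entries write $n=up^i$ with $p\nmid u$.
\begin{itemize}
\item In rows II, III, VI we have $u\equiv-1\bmod p$ and $i=r,\ r-1,\ r-2$ respectively. Whenever two of these rows share a class $\rho$, the parities of $i$ differ.
\item In row V we have $u=sp-2$ and $i=r-1$.
\item In row IV with $r=2$ we have $p^2\mid n$, whereas $g_1$ occurs elsewhere only with $i=1$. For $r\ge3$ we have $i=1$ and $u\equiv1\bmod p$, so a clash could occur only with the entry $g_1$ of row V. Then $r\ge4$ and $sp-2\equiv1+p\bmod p^2$. This forces $p=3$ and the excluded value $s\equiv-1$.
\end{itemize}

(2) Consider finite expressions $y=\sum c_\sigma y_\sigma+\chi+y'$ with $d\chi=0$, starting from $y'=y$. Let $N'$ be the maximum of $N$ and the $|\tau_\sigma|$ with $c_\sigma\ne0$, so that $dy'\in F_{N'}$. If $|y'|>N'$, the leading term of $y'$ is a cocycle, and by (1) we can lower $|y'|$ by changing the $c_\sigma$ and $\chi$. As $N'\ge N$, we reach $y'\in F_{N'}$ in finitely many steps. The class of $dy$ in $H^2(F_{N'}/F_{N'-1})$ is then $\sum_{|\tau_\sigma|=N'}c_\sigma\tau_\sigma$. If $N'>N$ this class is zero, contradicting (1). Hence $N'=N$.
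\end{proof}

\subsection{Proof of Theorem \ref{H1}}
The complex $C^*$ is graded modulo $p+1$, and we may take the cochains of Lemma \ref{key} homogeneous. Truncating them and restoring the powers of $v_2$ defines a map from the stated module to $H^1M^1_2$. Consider the long exact sequence of $0\to M^0_3\to M^1_2\xrightarrow{v_2}M^1_2\to0$. The kernel of $v_2$ on $H^1M^1_2$ is the quotient of $H^1M^0_3$ by the elements $x^{sp^r-\pi_r}A_r$ with $p\nmid s$ \cite[(5.18)]{MRW}. The cokernel embeds in $H^2M^0_3$, with $y_\sigma/v_2^j\mapsto\tau_\sigma$. By Proposition \ref{span}(1), our map is bijective on kernels of $v_2$ and injective on cokernels. Both modules are $v_2$-torsion, so it is an isomorphism (cf.\ \cite[Remark 3.11]{MRW}).\qed

\subsection{Proof of Theorem \ref{main}}
The exponents $n$ of the entries written as $b_0$, $k_0$ and $\kappa$ form the sets
\begin{align*}
\Sigma_1&=\{(up-1)p^i: i\text{ odd}\},\\
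\Sigma_2&=\{up^2-p-1: p\nmid u\}\cup\{(up-1)p^i: p\nmid u,\ i\ge3\text{ odd}\},\\
\Sigma&=\{(up^2-p-1)p^i: p\nmid u,\ i\ge2\text{ even}\}\\
&\qquad\cup\{(up-2)p^i: p\nmid u(u+1),\ i\ge3\text{ odd}\}.
\end{align*}
The complement of $\N_1$ consists of the numbers $up^2-p-1$ with $p\nmid u$, and that of $\N_2$ of the numbers $up-2$ with $p\nmid u(u+1)$. Hence $(s,r)$ lies in $U_1$, $U_1'$, $U_2$, $U_2'$ exactly when $n=sp^r$ lies outside $\Sigma_1$, $\Sigma_1\cup\Sigma$, $\Sigma_2\cup\Sigma$, $\Sigma_2$, respectively. Put $\rho=b_0$ for $\bb_1$ and $\rho=k_0$ for $\bb_2$. Under the hypothesis of the theorem, then, $x^n\rho$ is not a linear combination of targets.

Since $v_2^{j-1}\bg_{n/j}=\bg_n$, we may take $j=1$. Suppose that $\bg_n\bb_i=\bar\delta_1(x^n\bb_i)$ is zero. By (C), $x^n\rho$ is then the reduction of the class of a cocycle $\chi$ for $BP_*/I_2$, of degree $N=ne+|\rho|\ge e+p$.

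Let $D^*$ be the cobar complex of $BP_*/I_2$ with $v_2$ set equal to $1$. It maps to $C^*$, and its cohomology is $H^*M^0_2/(v_2-1)$. If $\chi=\chi_0+dy$ in $D^2$ with $\chi_0$ of degree less than $N$, then $dy$ contradicts Proposition \ref{span}(2). So we need only represent the generators in (B) by cocycles of small degree. By \eqref{rel}, the named generators are combinations of $b_0,b_1,G_0,G_1,K_0$, all of degree less than $e+p$. This proves the theorem for $p\ge5$.

For $p=3$ two points remain, which the arXiv version of \cite{SS} does not spell out.

\subsubsection*{The fifth generator}
Put $\eta=t\ox\om_1+\hf t^2\ox z+t^2\ox t_2\in D^2$. By \eqref{four}, $d\eta=t\ox b_1+b_0\ox t^3$. Cubing this and using \eqref{W}, we get
\[
d(\eta^3-\eta+t^3\ox W-b_1\ox x)=(t^3\ox b_0-b_0\ox t^3)+(b_1\ox t-t\ox b_1).
\]
The right side is a coboundary in the reduced cobar complex of $\F_3[t]$. So there is a cocycle $\xi=\eta^3-\eta+\cdots$, in whose omitted terms $t$ divides both tensor factors. All its terms have degree $\equiv2\bmod4$ and at most $54$.

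Take $\alpha\in\F_9$ with $\alpha^4=-1$, and the endomorphism $f(T)=\alpha T^3$ of the Honda formal group of height two. The automorphisms $g=1+f$ and $h=1+3f$ commute, so a coboundary has equal values at $(g,h)$ and $(h,g)$. Their only non-zero coordinates are $t_1(g)=t_3(h)=\alpha$, and therefore $\xi(g,h)-\xi(h,g)=\alpha^2-\alpha^6\ne0$. The other four generators have odd degree, so $\xi$ is the fifth. It can occur in $\chi_0$ only if $N\equiv2$, that is, $n\equiv3\bmod4$. For $n\ge7$ we have $N>54$. This leaves $n=3$.

\subsubsection*{The case $p=n=3$}
Let $I=(3,v_1,v_2,\dots)$ and $L=BP_*/(I_2+I^3)$. In $H^3L$ the product is $\pm v_2^2h_3\rho$, of degree $38$ or $42$. It comes from the subcomodule $\F_3v_2^2$, so it can vanish only by being a boundary from $H^2(L/\F_3v_2^2)$.

The group $H^2BP_*/I=\Ext^2_{\F_3[t_1,t_2,\dots]}(\F_3,\F_3)$ has the basis $g_i$, $k_i$, $b_i$, $h_ih_l$ ($l\ge i+2$) \cite{Liu}. Up to $42$ its degrees are $3,5,7,9,10,15,21,27,28,30$, and those of $L/\F_3v_2^2$ are $0,4,13,17,26,40$. So the only candidate is $v_2v_3k_1$. Its boundary is $v_2^2h_2k_1$, and
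\[
h_2k_1=\pm\langle h_1,h_2,h_2\rangle h_2=\pm h_1\langle h_2,h_2,h_2\rangle=\pm h_1b_2.
\]
Finally, $h_3b_0$, $h_1b_2$ and $h_3k_0$ are linearly independent. Indeed, they are detected by distinct monomials of degrees $30,30,34$ in the May $E_1$-term $E(h_{i,l})\ox\F_3[b_{i,l}]$ \cite[3.2.5]{Rav}, whose only two-dimensional monomial in these degrees is the permanent cycle $h_{1,1}h_{1,3}$.\qed

\section{Some cochains in the complex $C^*$}

For $f\in C^0$ write $\bar f=\eta_R(f)=f+df$, so that $y\ox fy'=y\bar f\ox y'$. The differential is a derivation for $\ox$ and commutes with $p$-th powers. For $1$-cocycles, $d(\alpha\alpha')=-\alpha\ox\alpha'-\alpha'\ox\alpha$. The algebra \eqref{Sigma} is a union of \'etale $\F_p[x^{\pm1}]$-algebras. Hence $\gr C^n$ is reduced, and $|y^p|=p|y|$.

The standard formulas for $\eta_R(v_3)$, $\eta_R(v_4)$ and $\Delta(t_i)$ with $i\le3$ \cite[\S4.3]{Rav} read
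\begin{equation}\label{std}
\begin{gathered}
dx=t^{p^2}-t,\qquad xt^{p^3}+t_2^{p^2}=t\bx^p+t_2,\\
dt=0,\qquad dt_2=-t\ox t^p,\qquad dt_3=b_1-t\ox t_2^p-t_2\ox t^{p^2}.
\end{gathered}
\end{equation}
Put $\la_i=x^{-p^i}d(x^{p^i})$ for $i=0,1,2$, so that $|\la_i|=-p^i(p+1)$. When convenient we adjoin the $(p-1)$-st root $x^\mu$ of $x^{-1}$, with $\bx^\mu=x^\mu(1+\la_0)^\mu$ given by the binomial series. The remarks above still apply. For integral or fractional $n$,
\begin{equation}\label{move}
\bx^n=x^n\big(1+O(-p^i(p+1))\big)\quad\text{if }p^i\mid n.
\end{equation}
This bounds both $d(x^n)$ and the error made in moving $x^n$ across $\ox$.

Let $Z\in C^1$ have leading term $\ze_3$. By (A), $Z^p=\nu Z+O(-1)$ with $\nu\in\F_p^\times$. So $\nu^{-i}Z^{p^i}$ converges to a cocycle $\ze$ with leading term $\ze_3$. Next put $c=t^{p+1}-t_2$, so that $dc=-t^p\ox t$. Then
\begin{equation}\label{z}
z=xt^p+c^p-t_2=\bx t^p-t_2^p+c
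\end{equation}
is a cocycle of degree $e+p$.

For $X\in C^0$, put $Y=dX\ox1$ and $Y'=1\ox dX$. Kudo's transgression is the identity
\begin{equation}\label{kudo}
d\Phi(X,dX)=\Phi(X+Y,Y')-\Phi(X,Y+Y')+\Phi(X,Y)=\Phi(Y,Y').
\end{equation}
For $X=x$, the same expansion gives
\begin{equation}\label{W}
dW=b_2-b_0\quad\text{for }W=\Phi(x,dx)+\Phi(t^{p^2},-t)=O(pe-p-1).
\end{equation}

Put $G_0'=c\ox t+\hf t^p\ox t^2$, $K_0'=t^p\ox c+\hf t^{2p}\ox t$ and $\om_1=\bx t_2-t_3+tt_2$. Expanding by \eqref{std} gives
\begin{equation}\label{four}
\begin{aligned}
d(tt_2-\hf t^{p+2})&=G_0'-G_0,& d(\hf xt^{2p})&=(G_0')^p-K_0-z\ox t^p,\\
d(t^pt_2-\hf t^{2p+1})&=K_0'-K_0,& d\om_1&=-t\ox z-b_1-2G_0.
\end{aligned}
\end{equation}
For the last one, add $d(\bx t_2-t_3)=-t\ox(z-c)+t_2\ox t-b_1$ and $d(tt_2)=-t\ox t_2-t_2\ox t-t^2\ox t^p-t\ox t^{p+1}$. Hence, modulo coboundaries of cochains in $F_{e+2p}$,
\begin{equation}\label{rel}
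z\ox t\sim-t\ox z\sim b_1+2G_0,\quad z\ox t^p\sim-t^p\ox z\sim G_1-K_0,\quad K_0'\sim K_0.
\end{equation}
The identities \eqref{z}--\eqref{rel} do not use the second formula of \eqref{std}, so they hold in $D^*$ as well.

\begin{lemma}\label{exp}
For $u\in\frac1{p-1}\Z$,
\begin{enumerate}
\item $\la_1=x^{-1}t-x^{-p-1}(t_2^{p^2}+O(p^3+1))$ and $\la_2=x^{-p}t^p-x^{-p-1}(t_2+O(0))$;
\item $\la_1z=t^{p+1}+O(0)$ and $x^p\la_2\bx=z+t_2^p-t^{p+1}+O(0)$;
\item $d(x^{up^2+p+1})=x^{up^2}\big(z^p-z+u(z+t_2^p)+O(0)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{std}, $x^{p+1}\la_1=x(t^{p^3}-t^p)=t\bx^p-t_2^{p^2}+t_2-xt^p$, which gives $\la_1$. For $\la_2=\la_1^p$, use $t_2^{p^3}=x^{p^2-1}(t_2+O(0))$, which holds because the relation in \eqref{Sigma} is a congruence modulo $v_2$. Part (2) follows from (1) and \eqref{z}. The two forms of $z$ give
\[
z^p-z=\bx^pt^{p^2}-t_2^{p^2}-xt^p+t_2=\bx^p\,dx+x\,d(x^p)=d(x^{p+1}).
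\]
Moreover $d(x^{up^2})\bx^{p+1}=x^{up^2}(u\la_2\bx^{p+1}+O(0))$, and $\la_2\bx^{p+1}=(1+\la_1)x^p\la_2\bx=z+t_2^p+O(0)$ by (2). This proves (3).
\end{proof}

\begin{lemma}\label{w}
There is a cocycle $w\in x^\mu C^1$ with $w^p=d(x^\mu)$. It satisfies $w=x^{p\mu}(z+t_2+O(0))$.
\end{lemma}

\begin{proof}
Let $F$ and $\bar F$ be the formal group laws over $C^1$ given by the left and right units. We recall from \cite[A2.1, A2.2]{Rav} that $\phi(T)=\sum^F_{i\ge0}t_iT^{p^i}$ is a strict isomorphism from $\bar F$ to $F$, that inversion in either law is $T\mapsto-T$, and that
\[
[p]_F(T)=V(T^{p^2})\quad\text{with }V(T)=T+_FxT^p.
\]
Define $\bar V$ likewise. The logarithm $\sum\ell_iT^{p^i}$ of the universal law has derivative $1$ modulo $I_2$, since Hazewinkel's formula $p\ell_i=\sum_{k<i}\ell_kv_{i-k}^{p^k}$ gives $p^i\ell_i\in I_2$ for $i>0$. Hence $\phi'=1$, that is, $\phi(T)=T+\sum_{k\ge1}c_kT^{pk}$. By homogeneity, $c_k=O((pk-1)/(p-1))$, and $c_k=0$ unless $p-1$ divides $k-1$.

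Put $\psi(T)=T+\sum c_k^{p^2}T^{pk}$. Since $\phi$ intertwines the $p$-series, $V\circ\psi=\phi\circ\bar V$. These four series converge on the elements of degree at most $-e/(p-1)$ and preserve this set; for $\psi$ the reason is that $e>p^2$.

Choose $\iota\in\F_{p^2}$ with $\iota^{p-1}=-1$, and put $P=\iota x^\mu$. Then $|P|=-e/(p-1)$ and $xP^p=-P$. So $\bar V(\bar P)=0$, and therefore $V(\psi(\bar P))=0$. Write $\psi(\bar P)=P(1+y)$, where $y=O(-1)$. The last equation says that $P(1+y)=-xP^p(1+y)^p$. So $y=y^p$, and $y=0$. Thus
\[
P-\bar P=\Big(\sum c_k^p\bar P^k\Big)^p,
\]
and $w=\iota^{-1}\sum c_k^p\bar P^k\in x^\mu C^1$ satisfies $w^p=d(x^\mu)$. It is a cocycle because $(dw)^p=0$. Finally $\mu=\mu p^2+p+1$, so Lemma \ref{exp}(3) gives $w^p=x^{\mu p^2}(z^p+t_2^p+O(0))$.
\end{proof}

From now on $\Theta$ stands for any cochain $\nu t^p\ox\ze+\nu'\ze\ox t^p+O(p-1)$ with $\nu,\nu'\in\F_p$.

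\begin{lemma}\label{tw}
\textup{(1)} If $p\mid n$, the relations \eqref{rel} multiplied by $x^n$ hold modulo $d(x^nF_{e+2p})$, with an error $x^nO(2p+1)$. If $p^2\mid n$, the error is $x^nO(-1)$.

\textup{(2)} If $n=up^2$ with $u\not\equiv1\bmod p$, then $d(x^nF_{(p+2)e})$ contains a cochain $x^n(G_1+K_0+b_0+\Theta)$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{move}. For (2), take the $p$-th power of the formula for $d\om_1$, and use \eqref{W} and $d(x^{p+1})=z^p-z$:
\[
d(t^p\bx^{p+1}-\om_1^p-W)=t^p\ox z+2G_1+b_0.
\]
By \eqref{rel}, adding an element of $F_{e+2p}$ gives a cochain $\om$ with $d\om=G_1+K_0+b_0$. By \eqref{z} and Lemma \ref{exp}(2),
\[
\om=\bx^p(z-c)+O(pe)=x^p(z+t_2+O(0)).
\]
Put $w'=x^{-\mu p^2}w$. Then $\om-w'=O(pe)$ by Lemma \ref{w}, while $d(\om-w')=O(e+2p)$ by \eqref{move}. So (A) gives $\om-w'=\nu x^p\ze+O(pe-1)$, and $\la_2\ox(\om-w')=\Theta$. Since $2|\la_2|+|\om|<0$ and $w$ is a cocycle,
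\begin{align*}
d(x^n\om)&=x^n\big(d\om+u\la_2\ox\om+O(-1)\big),\\
d(x^nw')&=x^n\big((u-1)\la_2\ox w'+O(-1)\big).
\end{align*}
Therefore $x^n(\om+\frac u{1-u}w')$ has coboundary $x^n(d\om+\Theta)$.
\end{proof}

\section{The elements $x_r$}

Put $Q_r=x^{-(p+1)p^{r-2}}$ for $r\ge2$. Define $x_0=x$ and $x_r=x_{r-1}^p(1-\ep_r)$, where $\ep_1=\ep_2=0$ and the other $\ep_r$ are given, along with cochains $B_r$, by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}
\hline
r&2&3&4&5,7,\dots&6,8,\dots\\ \hline
\ep_r&0&x_1^{-p}x&Q_4x^{p+1}&x_{r-2}^{-p}x+Q_rx^{p+1}&2Q_rx^{p+1}\\
B_r&-t_2&z-t^{p+1}&z-t_2&2z-c&z-t_2\\ \hline
\end{array}
\]
Since $\ep_r=O((1-p^{r-1})e)$, we have $x_r=x^{p^r}(1+O(-8e))$. This error is negligible in every replacement of $x_r$ by $x^{p^r}$ made below. Put $\la_r=x_r^{-1}dx_r$ for all $r$.

\begin{lemma}[cf.\ {\cite[\S5]{SS}}, \cite{seR}]\label{xr}
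For $r\ge2$,
\[
\la_r=x_{r-1}^{-1}A_r+Q_r(B_r+E_r)\quad\text{with }E_r=O(0).
\]
For $r\ge4$, $E_r=\nu\ze+O(-1)$ for some $\nu\in\F_p$.
\end{lemma}

For $s\in\frac1{p-1}\Z$ we have $d(x_r^s)=x_r^s((1+\la_r)^s-1)$. So the formula for $\la_r$ (for $r\le1$, \eqref{std} and Lemma \ref{exp}) implies
\begin{equation}\label{dxr}
d(x_r^s)=x^{sp^r-\pi_r}\big(sA_r+O(\theta_r)\big),
\end{equation}
where $\theta_0=p^2-1$, $\theta_1=-p$, $\theta_2=-p^2$, and $\theta_r=p-2e$ for $r\ge3$.

\begin{proof}[Proof of Lemma \ref{xr}]
The case $r=2$ is Lemma \ref{exp}(1). Let $r\ge3$, and compute modulo $Q_rO(0)$. A product of any two of $\la_{r-1}^p$, $\ep_r$, $\bar\ep_r$ vanishes. So by induction,
\[
\la_r\equiv\la_{r-1}^p-d\ep_r\equiv x_{r-2}^{-p}A_{r-1}^p+Q_rB_{r-1}^p-d\ep_r.
\]
Now $x_{r-2}^{-p}=x_{r-1}^{-1}(1-\ep_{r-1})$. For even $r$ this gives $x_{r-2}^{-p}t^p\equiv x_{r-1}^{-1}t^p-Q_rxt^p$. For odd $r$ it gives
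\[
x_{r-2}^{-p}t^{p^2}-d(x_{r-2}^{-p}x)\equiv x_{r-1}^{-1}t-d(x_{r-2}^{-p})\bx.
\]
The term $-d(x_{r-2}^{-p})\bx$ is $Q_3(z+t_2^p-t^{p+1})$ for $r=3$, by Lemma \ref{exp}(2). It is $Q_rt^p\bx=Q_r(z+t_2^p-c)$ for $r\ge5$, by the $p$-th power of \eqref{dxr}. Lemma \ref{exp}(3) evaluates $d(Q_rx^{p+1})$, with $u\equiv-1$ for $r=4$ and $u\equiv0$ for $r\ge5$. The coefficient of $Q_r$ is therefore
\[
\begin{array}{ll}
-t_2^p+(z+t_2^p-t^{p+1})&(r=3),\\[2pt]
(z-t^{p+1})^p-xt^p-(z^p-2z-t_2^p)&(r=4),\\[2pt]
(z-t_2)^p+(z+t_2^p-c)-(z^p-z)&(r=5,7,\dots),\\[2pt]
(2z-c)^p-xt^p-2(z^p-z)&(r=6,8,\dots).
\end{array}
\]
As $xt^p+c^p=z+t_2$, each of these equals $B_r$.

For $r\ge4$, apply $d$ to the formula just proved. We have $d\la_r=d(x_r^{-1})\ox dx_r=Q_rO(-1)$ and $dB_r=A_{r-1}\ox A_r$. So \eqref{dxr} and \eqref{move} give $dE_r=O(-1)$, and (A) applies.
\end{proof}

\section{Proof of Lemma \ref{key}}

For part (1), take $t$, $t^p$, $z$, $\ze$ and $s^{-1}d(x_r^s)$. For part (2), let $n$ be the exponent in the table. In each case we write down a cochain whose leading term is the source, and if necessary simplify its coboundary by Lemma \ref{tw}. The corrections do not change the leading term of the cochain, because the exponent of the source exceeds $n$ by at least $2$ when we use Lemma \ref{tw}(1), and by at least $p^3$ when we use Lemma \ref{tw}(2).

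Both $|b_1|$ and $|G_1|$ exceed $2p+1$, so Lemma \ref{tw}(1) has the following consequence.
\begin{itemize}
\item[$(*)$] Let $r\ge2$ and $p\mid n$. A coboundary $x^n(A_r\ox z+O(2p+1))$ or $x^n(z\ox A_r+O(2p+1))$ can be corrected to have leading term $\pm x^nb_1$ if $r$ is odd, and $\pm x^nG_1$ if $r$ is even.
\end{itemize}

\subsection{Kudo's transgression: row II}
Take $y=x^{(s-1)p^{r+1}}\Phi(x_r,dx_r)$. Since $\Phi(x_r,dx_r)$ begins with $x_r^{p-1}dx_r$, the leading term of $y$ is the source. Let $b=\Phi(A_r\ox1,1\ox A_r)$, which is the entry of the table. By \eqref{kudo} and \eqref{dxr}, differentiating the second factor of $y$ gives $x^nb$ plus lower terms. By \eqref{move}, differentiating the first gives $x^nO(p^3-p-1)$ if $r=0$, and $x^nO(-1)$ if $r\ge1$. So $dy$ has leading term $x^nb$. For even $r\ge2$, the same two formulas give more precisely
\begin{equation}\label{b1}
dy=x^n(b_1+O(-1)).
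\end{equation}

\subsection{The Leibniz rule: rows I and IV, and row III for $r\ge2$}
Multiply the cocycles $\ze$, $w$ and $z$ by $x_r^s$ and apply \eqref{dxr}. Row I is immediate. In row IV, Lemma \ref{w} and \eqref{move} give $d(x_r^sw)=sx^n(A_r\ox z+O(2p+1))$, and $(*)$ applies.

In row III we have $d(x_r^sz)=sx^n(A_r\ox z+O(\theta_r+e+p))$. For $r=2$ use $(*)$. For $r\ge3$ the error is $O(-1)$. If $r$ is odd, Lemma \ref{tw}(1) gives $-sx^n(b_1+2G_0+O(-1))$. We cancel $b_1$ by \eqref{b1} with $r-1$ in place of $r$, whose source is of lower degree, and are left with $-2sx^nG_0$. If $r$ is even, the two parts of Lemma \ref{tw} give $sx^n(2K_0+O(p))$.

\subsection{The binomial theorem: row V, and row III for $r\le1$}
Let $U$ be a unit $0$-cochain with $\la=U^{-1}dU$ of negative degree. Let $\alpha$ be a $1$-cocycle, $R$ a $1$-cochain and $m$ an integer, and put $y=U^m\alpha+mU^{m-1}R$. Since $dR=d(U\alpha+R)-U\la\ox\alpha$,
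\begin{align*}
dy={}&U^m\big((1+\la)^m-1-m\la\big)\ox\alpha+mU^{m-1}\big((1+\la)^{m-1}-1\big)\ox R\\
&+mU^{m-1}d(U\alpha+R).
\end{align*}
Suppose that $|U\alpha|+|\la|\le|R|<|U\alpha|$ and $d(U\alpha+R)=O(|R|+2|\la|)$. Then $y$ begins with $U^m\alpha$, and
\begin{equation}\label{bin}
dy=U^{m-1}\Big(m(m-1)\big(\la\ox R+\hf U\la^2\ox\alpha\big)+O(|R|+2|\la|)\Big).
\end{equation}

For row III with $r=0$, take $U=x$, $\alpha=t^p$, $U\alpha+R=z$ and $m=s+1$. The leading term of \eqref{bin} is $s(s+1)x^{s-1}(K_0')^p$. For $r=1$, take $U=x^{p\mu}$, $\alpha=z$, $U\alpha+R=w$ and $m=s(1-p)$. Here $R=U(t_2+O(0))$ and $\la$ begins with $x^{-1}t$, so the leading term is $s(s-1)x^{sp-1}G_0$.

For row V, take $U=x_r^{-1}$, $\alpha=A_{r+1}$, $U\alpha+R=\la_{r+1}$ and $m=-s$. Lemmas \ref{exp}(1) and \ref{xr} give $R$ and the inequalities for $|R|$. The other hypothesis holds since $d\la_{r+1}=O(2|\la_{r+1}|)$ and $|\la_{r+1}|\le3|\la_r|$. For $r=0$, the leading term of \eqref{bin} is $s(s+1)$ times
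\[
x^{s-p-1}t^{p^2}\ox t_2^{p^2}+\hf x^{s-2}t^{2p^2}\ox t,
\]
which equals $x^{s-p-1}G_2$ by \eqref{Sigma}. For $r\ge1$, \eqref{dxr} and \eqref{move} turn \eqref{bin} into
\[
dy=s(s+1)x^n\big(\hf A_r^2\ox A_{r+1}-A_r\ox(B_{r+1}+E_{r+1})+O(k)\big),
\]
with $k=p+1$ for $r=1$, $k=2p+1$ for $r=2$, and $k=-1$ for $r\ge3$. For $r=1$ the bracket begins with $G_0$. For $r=2$ and for odd $r\ge3$, use $(*)$. For even $r\ge4$ the bracket is $K_0'-2t^p\ox z+\Theta$. Lemma \ref{tw} changes it first into $2G_1-K_0+\Theta$ and then into
\[
-3K_0-2b_0+\Theta.
\]
The leading term of this represents a non-zero multiple of $\kappa$.

\subsection{Row VI}
Take $y=x_r^s(A_r+\frac s2x_{r-1}^{-1}A_r^2)$. Since $d(A_r^2)=-2A_r\ox A_r$, the Leibniz rule gives
\[
dy=sx_r^s\big((\la_r-x_{r-1}^{-1}A_r)\ox A_r+\hf d(x_{r-1}^{-1})\ox A_r^2+O(2|\la_r|+p)\big).
\]
For $r=1$ the leading term is $-sx^{sp}(x^{-p-1}t_2^{p^2}\ox t+\hf x^{-2}t^{p^2}\ox t^2)$, which equals $-sx^{sp-2p}K_2$ by \eqref{Sigma}. For $r\ge2$, Lemma \ref{xr} and \eqref{dxr} give
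\[
dy=sx^n\big((B_r+E_r)\ox A_r-\hf A_{r-1}\ox A_r^2+O(k)\big),
\]
with $k=p$ for $r=2$ and $k=-1$ for $r\ge3$. For $r=2$ the bracket begins with $-K_0$. For odd $r$, use $(*)$. For even $r\ge4$ the bracket is $z\ox t^p-K_0+\Theta$. Here $n/p^2\equiv-1$ or $0\bmod p$, so Lemma \ref{tw} changes it into
\[
-3K_0-b_0+\Theta,
\]
which again gives $\kappa$. This completes the proof of Lemma \ref{key}.\qed

\end{document}
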